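\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{MainI}{Main Theorem I}
\newtheorem*{MainII}{Main Theorem II}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\CT}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Rational approximation in the mean]{A short proof of the structure
theorem for rational approximation in the mean}
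\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47A15; Secondary 30C85, 30E10, 46E15}

\begin{abstract}
Let $\mu$ be a finite positive measure on a compact set $K\subset\C$, let
$1\le t<\infty$, and let $R^t(K,\mu)$ be the $L^t(\mu)$-closure of the rational
functions having no poles in $K$. Conway and Yang decomposed this space into an
$L^t$ summand and irreducible summands. In the pure case they identified
$R^t(K,\mu)\cap L^\infty(\mu)$ with an algebra $H^\infty(\cR)$ on the removable
set $\cR$. We give a short proof of these results, and of the accompanying
theorem on nontangential limits, for all $K$, $\mu$ and $t$. The main tool is a
Lusin theorem for Cauchy transforms. It shows that the non-removable boundary is
closed up to an open set of small analytic capacity. Neither Thomson's coloring
scheme nor Paramonov's grouping of squares is needed.
\end{abstract}

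\maketitle
\tableofcontents

\section{Introduction}

\subsection{Known results}

Fix a compact set $K\subset\C$, a finite positive Borel measure $\mu\ne0$ on
$K$, and $1\le t<\infty$. Write $\Rat(K)$ for the rational functions with no
poles in $K$, and put
\[
X=R^t(K,\mu)=\text{the closure of $\Rat(K)$ in $L^t(\mu)$},\qquad
X^\infty=X\cap L^\infty(\mu).
\]
Let $S_\mu$ be multiplication by $z$ on $X$. It is \emph{pure} if $X$ contains
no space $L^t(\mu|_E)$ with $\mu(E)>0$. It is \emph{irreducible} if $0$ and $1$
are the only characteristic functions in $X$. It is elementary that
\begin{equation}\label{spectrum}
\spt\mu\subset\sigma(S_\mu)\subset K,\qquad X=R^t(\sigma(S_\mu),\mu);
\end{equation}
see \cite[Proposition 1.1]{CE93}.

Thomson \cite{Th91} showed that the closure of the polynomials in $L^t(\mu)$ is
the direct sum of an $L^t$ space and of irreducible spaces of analytic
functions, whose bounded elements form full $H^\infty$ algebras. Conway and
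Elias \cite{CE93} and Brennan \cite{B08} carried this over to $R^t(K,\mu)$ under
restrictions on $K$. Aleman, Richter and Sundberg \cite{ARS09} established
boundary values for the polynomial spaces on the disk. For general $K$ there may
be no open set on which the elements of $X$ are analytic. Conway and Yang
\cite{CY19} found a substitute for that open set, and with it a structure
theorem valid for every $K$. Our purpose is to give a simpler proof of their
theorem.

\subsection{The non-removable boundary}

We write $\gamma$ for analytic capacity, $\cH^1$ for length (Hausdorff measure),
$\cL^2$ for area, and $B(\lambda,r)$ for an open disk. The capacity of an
arbitrary set is the supremum over its compact subsets. The abbreviation
``$\gamma$-a.a.'' allows an exceptional set of capacity zero, and an unqualified
``a.e.'' refers to area. For a finite, compactly supported complex measure $\nu$
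let
\[
\CT_r\nu(z)=\int_{|w-z|\ge r}\frac{d\nu(w)}{w-z},\qquad
\CT\nu=\lim_{r\to0}\CT_r\nu,\qquad \CT_*\nu=\sup_{r>0}|\CT_r\nu|,
\]
and let $\Theta_\nu(z)=\limsup_{r\to0}|\nu|(B(z,r))/r$. Any condition imposed on
$\CT\nu(z)$ includes the existence of the limit. We work with Borel
representatives of all functions.

By a \emph{graph} we mean a rotated copy of $\{x+iA(x):x\in\mathbb R\}$, where
$A$ is real with Lipschitz constant at most $1/4$, oriented by increasing $x$.
Choose graphs $\Gamma_1,\Gamma_2,\dots$, with union $\Gamma$, so that the
Lebesgue decomposition of $\mu$ satisfies
\begin{equation}\label{graphs}
\mu=h\,\cH^1|_\Gamma+\mu_s,\qquad \Theta_\mu=0\quad\gamma\text{-a.a. on }\{h=0\}.
\end{equation}
Here $h=0$ off $\Gamma\cap K$. Lemma \ref{density} recalls why such a choice is
possible. Let $\tau_k$ be the unit tangent of $\Gamma_k$ (set equal to $1$ where
there is none), and let $dz_k=\tau_k\cH^1|_{\Gamma_k}$. Let $s_k$ be the
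function equal to $1$ above $\Gamma_k$, to $0$ on it, and to $-1$ below it. For
$g\in L^1(\mu)$ and $\kappa\in\{-1,0,1\}$ put
\[
v_k^\kappa(g)=\CT(g\mu)+\kappa\,\pi i\,gh/\tau_k\qquad\text{on }\Gamma_k .
\]

We write $g\perp X$ if $g\in L^{t/(t-1)}(\mu)$ and $\int fg\,d\mu=0$ for all
$f\in X$. Fix a dense sequence $\{g_j\}$ in the annihilator of $X$ (weak$^*$
dense if $t=1$), and put $\nu_j=g_j\mu$. A function $f\in L^t(\mu)$ belongs to
$X$ exactly when $\int f\,d\nu_j=0$ for all $j$. In particular, $S_\mu$ is pure
exactly when the set of common zeros of the $g_j$ is $\mu$-null.

\begin{definition}[\cite{CY19}]
Let
\begin{align*}
\cF_0&=\{z:\CT\nu_j(z)=0\text{ for all }j\},\\
\cF_\pm^k&=\{z\in\Gamma_k: h(z)>0,\ v_k^{\pm1}(g_j)(z)=0\text{ for all }j\}.
\end{align*}
The \emph{non-removable boundary} is
$\cF=\cF_0\cup\bigcup_k(\cF_+^k\cup\cF_-^k)$, and the \emph{removable set} is
$\cR=K\setminus\cF$.
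\end{definition}

Since $\C\setminus K\subset\cF_0$, we have $\cR=\C\setminus\cF$. We also put
$\cN=\C\setminus\cF_0$. Then $\cR\subset\cN\subset K$, and
$\cN\setminus\cR\subset\Gamma$ has area zero. Everything below holds for every
choice of $\{\Gamma_k\}$ and $\{g_j\}$.

\subsection{Nontangential limits}

A function $u$, defined $\gamma$-a.a., has \emph{$\gamma$-limit $a$ at $\lambda$
along $S$} if for each $\epsilon>0$
\[
\gamma\bigl(S\cap B(\lambda,r)\cap\{|u-a|>\epsilon\}\bigr)=o(r)\qquad(r\to0).
\]
It is \emph{$\gamma$-continuous} at $\lambda$ if this holds with $S=\C$ and
$a=u(\lambda)$.

\begin{MainI}[Conway--Yang]
Let $f\in R^t(K,\mu)$.

\textup{(a)} There is a function $\rho(f)$, uniquely determined $\gamma$-a.a. on
$\cR$, such that for every $g\perp X$
\[
\rho(f)\,\CT(g\mu)=\CT(fg\mu)\qquad\gamma\text{-a.a. on }\cR .
\]
It is $\gamma$-continuous at $\gamma$-a.a. points of $\cR$.

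\textup{(b)} Suppose $S_\mu$ is pure. At $\gamma$-a.a. $\lambda\in\cF_\pm^k$,
the function $\rho(f)$ has $\gamma$-limit $f(\lambda)$ along $\{s_k=\mp1\}$.
\end{MainI}

\subsection{The decomposition and the algebra $R^t(K,\mu)\cap L^\infty(\mu)$}

Let $H^\infty_\cF$ consist of the functions in $L^\infty(\C)$ that are analytic
off some compact subset of $\cF$. Let $H^\infty(\cR)$ be its weak$^*$ closure in
$L^\infty(\cL^2_\cR)$, where $\cL^2_\cR=\cL^2|_\cR$. A set is
\emph{$\gamma$-connected} if, whenever two disjoint open sets cover it
$\gamma$-a.a., one of them already does.

\begin{MainII}[Conway--Yang]
If $S_\mu$ is pure, then $\rho$ is an isometric algebra isomorphism and a
weak$^*$ homeomorphism of $R^t(K,\mu)\cap L^\infty(\mu)$ onto $H^\infty(\cR)$.

In general, $\spt\mu$ has a finite or countable Borel partition
$\{\Delta_n\}_{n\ge0}$, and there are compact sets $K_n\supset\Delta_n$
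$(n\ge1)$, such that
\[
R^t(K,\mu)=L^t(\mu|_{\Delta_0})\oplus\bigoplus_{n\ge1}R^t(K_n,\mu|_{\Delta_n}).
\]
Let $\cF_n$, $\cR_n$, $\rho_n$ be the objects attached to the $n$th summand. For
distinct $m,n\ge1$:

\textup{(1)} $S_{\mu|_{\Delta_n}}$ is pure and irreducible; in particular
$\rho_n$ identifies the bounded elements of the $n$th summand with
$H^\infty(\cR_n)$, as above;

\textup{(2)} $K_n=\overline{\cR_n}$, and $\cR_n$ is $\gamma$-connected;

\textup{(3)} $K_m\subset\cF_n$ and $K_m\cap K_n\subset\cF$, $\gamma$-a.a.
\end{MainII}

This combines Main Theorem II of \cite{CY19} with the more detailed version in
Section 7.1 of that paper.

\subsection{Historical notes and the method}

The closest earlier work is \cite{CY19} and its sequels \cite{Y19,CY22,Y23}. The
most recent proof known to us is Yang's \cite{Y23}. It keeps the general plan of
\cite{CY19}, shortens the proof of the Plemelj formula, and draws its
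description of $H^\infty(\cR)$ from a companion paper. We use the same two deep
inputs as these papers, namely Tolsa's theorems and David's theorem. They are
needed already to set up the statements. No lemma of
\cite{CY19,Y19,CY22,Y23} is assumed.

Four long arguments of \cite{CY19} are replaced here.
\begin{enumerate}
\item[(i)] The capacity of the set where finitely many $\CT\nu_j$ are small is
estimated there by means of limits of extremal measures, a product rule for
Cauchy transforms, and curvature. Here the estimate is an immediate consequence
of Theorem \ref{closed}, which says that $\cF$ is nearly closed.
\item[(ii)] The inclusion $K_m\subset\cF_n$ is obtained there from Thomson's
coloring scheme and a separate Vitushkin approximation. Here it also follows
from Theorem \ref{closed}, by taking a component of an open set
(Lemma \ref{irreducible}).
\item[(iii)] Elements of $X^\infty$ with singularities on $\cF_\pm^k$ are built
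there by pushing sets off the graphs and passing to a limit. Here they are given
by a formula (Lemma \ref{lift}).
\item[(iv)] Paramonov's scheme \cite{P95}, and the local estimates added to it,
give way to one Whitney decomposition and one mollification
(Section \ref{approximation}).
\end{enumerate}
The irreducible summands are produced by a short $L^{3/2}$ estimate.

The following ideas are borrowed. The construction and elementary properties of
$\rho$ in Section \ref{rhosection}, the sets $\cE_N$, the plan of passing through
the inequality \eqref{V}, the use of powers to obtain an isometry, and the
reduction of part (3) to a density statement are from \cite{CY19}. Lemma
\ref{lift} develops a Fubini computation used in Chapter 3 there. Lemma
\ref{regular} is \cite[Lemma 3.2]{ACY19}, and the subtraction in Lemma
\ref{plemelj} is the one in \cite{Y23}. Localization, the matching of two Laurent
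coefficients about an analytic center, and the use of the square of an extremal
function are Vitushkin's \cite{V67}, \cite[Chapter VIII]{G69}; dyadic annuli are
used as in Melnikov's estimates. Theorems \ref{lusin} and \ref{closed} are
modeled on classical potential theory: the Evans--Vasilesco continuity
principle, Cartan's quasicontinuity theorem, and Fuglede's quasi-closed sets
\cite{F71}. The lower bound for the capacity of a continuum, which we use in
(ii), also serves to find curves avoiding small sets in
\cite[Section 7]{EZ26}.

\section{Preliminaries}

\subsection{Analytic capacity and the Cauchy transform}

The letters $C$ and $c$ denote positive absolute constants. We use the following
elementary facts \cite[Chapter VIII]{G69}, \cite[Chapter 1]{To14}. A disk of
radius $r$ has capacity $r$. A continuum of diameter $d$ has capacity at least
$d/4$. Borel sets satisfy $\cL^2(E)\le4\pi\gamma(E)^2$ and
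$\gamma(E)\le\cH^1(E)$. If compact sets $E_n$ decrease to $E$, then
$\gamma(E_n)\to\gamma(E)$. Finally, $\dbar\CT\nu=-\pi\nu$ as distributions.

The average of $\CT_r\nu$ over an interval $0<a\le r\le b$ is continuous on $\C$,
because its kernel is. The supremum of the moduli of these averages is
$\CT_*\nu$. Hence the sets $\{\CT_*\nu>a\}$ are \emph{open}.

\begin{theorem}[Tolsa]\label{tolsa}
Let $\nu$ be a finite, compactly supported complex measure.

\textup{(T1)} $\gamma(\bigcup_nE_n)\le C\sum_n\gamma(E_n)$ for every sequence of
Borel sets.

\textup{(T2)} Every bounded Borel set $E$ contains the compact support of a
positive measure $\eta$ such that $\|\eta\|\ge c\gamma(E)$, and
$\eta(B(z,r))\le r$ and $|\CT_r\eta(z)|\le1$ for all $z$ and $r$.

\textup{(T3)} $\gamma(\{\CT_*\nu>a\})\le C\|\nu\|/a$ for $a>0$.

\textup{(T4)} $\CT\nu$ exists $\gamma$-a.a.
\end{theorem}

For (T1) and (T2) see \cite{To03} and \cite[Theorems 4.14 and 6.1, Corollary
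6.3]{To14}. For (T3) see \cite[Proposition 4.16]{To14}, and for (T4) see
\cite[Theorem 8.1]{To14} and \cite[Corollary 3.1]{ACY19}. We often use (T1)
without comment. It implies that $\gamma$-limits obey the usual rules for sums,
products and quotients.

\begin{lemma}\label{density}
Graphs satisfying \eqref{graphs} exist. For any such graphs and any
$g\in L^1(\mu)$, we have $\Theta_{g\mu}=0$ $\gamma$-a.a. on $\{h=0\}$, and
$\Theta_{g\mu_s}=0$ $\gamma$-a.a. on $\C$.
\end{lemma}

\begin{proof}
We use two standard facts \cite[Chapters 2 and 6]{M95}. The first is
$\cH^1(\{\Theta_\nu>a\})\le C\|\nu\|/a$. The second is the differentiation
theorem: if $b\,dz_k$ is the part of $\nu$ that is absolutely continuous with
respect to $\cH^1|_{\Gamma_k}$, then
\begin{equation}\label{diff}
|\nu-b(\lambda)dz_k|(B(\lambda,r))=o(r)\qquad
\text{for $\cH^1$-a.a. }\lambda\in\Gamma_k.
\end{equation}

The set $\{\Theta_\mu>1/n\}$ has finite length, so it is the union of a
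rectifiable set and a purely unrectifiable set. The former is covered, up to
length zero, by countably many graphs. The latter has capacity zero, by David's
theorem \cite{D98} that purely unrectifiable compact sets of finite length have
capacity zero. Taking all these graphs, we get $\Theta_\mu=0$ $\gamma$-a.a. off
$\Gamma$. On $\Gamma\cap\{h=0\}$ apply \eqref{diff}.

Where $\Theta_\mu=0$, the value of $\Theta_{g\mu}$ is unchanged when $g$ is
replaced by $g\chi_{\{|g|>n\}}$. Letting $n\to\infty$ in the first fact gives
the assertion about $g\mu$. The assertion about $g\mu_s$ follows from it off
$\Gamma$, and from \eqref{diff} on $\Gamma$.
\end{proof}

For $F\in L^\infty(\C)$ and $\varphi\in C_c^\infty(D)$, where $D$ is a disk of
radius $r$, Vitushkin's localization is
\[
T_\varphi F=\varphi F+\tfrac1\pi\CT(F\dbar\varphi\,\cL^2).
\]
It vanishes at $\infty$, and
$\dbar T_\varphi F=\varphi\dbar F$ and
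$\|T_\varphi F\|_\infty\le Cr\|\nabla\varphi\|_\infty\|F\|_\infty$. If $F$ is
analytic off a closed set $E$, then $T_\varphi F$ is analytic off
$E\cap\spt\varphi$. Its derivative at $\infty$ then gives
\begin{equation}\label{local}
\Bigl|\int F\dbar\varphi\,d\cL^2\Bigr|
\le Cr\|\nabla\varphi\|_\infty\|F\|_\infty\,\gamma(E\cap\spt\varphi).
\end{equation}

\subsection{Plemelj's formula}

Call $\lambda$ a \emph{regular point} of $\nu$ if $\CT\nu(\lambda)$ exists and
$\Theta_\nu(\lambda)=0$. At such a point put
\[
\omega_r(\lambda)=|\CT_r\nu(\lambda)-\CT\nu(\lambda)|
+10\int\frac{r\,d|\nu|(w)}{r^2+|w-\lambda|^2}.
\]
The integral equals
$\int_0^\infty\frac{|\nu|(B(\lambda,rx))}{rx}\frac{2x^2\,dx}{(1+x^2)^2}$, so
$\omega_r(\lambda)\to0$ as $r\to0$. If $|z-\lambda|\le r$, the kernels of
$\CT_r\nu(z)$ and $\CT_r\nu(\lambda)$ differ by at most $2/r$ for
$|w-\lambda|\le2r$, and by at most $2r/|w-\lambda|^2$ elsewhere. Therefore
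\begin{equation}\label{omega}
|\CT_r\nu(z)-\CT\nu(\lambda)|\le\omega_r(\lambda)\qquad(|z-\lambda|\le r).
\end{equation}

\begin{lemma}\label{regular}
$\CT\nu$ is $\gamma$-continuous at each regular point $\lambda$ of $\nu$.
\end{lemma}

\begin{proof}
On $B(\lambda,r)$ we have
$|\CT\nu-\CT_r\nu|\le2\CT_*(\nu|_{B(\lambda,2r)})$ wherever $\CT\nu$ exists. By
(T3), the right side exceeds $\epsilon$ only on a set of capacity at most
$C|\nu|(B(\lambda,2r))/\epsilon=o(r)$. Now use \eqref{omega}.
\end{proof}

Let $\varphi\in C_c^\infty(\C)$. The Cauchy--Green formula for the domain
$\{s_k=1\}$ gives
\begin{equation}\label{green}
\CT(\varphi\,dz_k)=\pi i\varphi s_k+u_{\varphi,k},\qquad
u_{\varphi,k}(z)=\pi i\varphi(z)
+2i\int_{\{s_k=1\}}\frac{\dbar\varphi(w)}{w-z}\,d\cL^2(w).
\end{equation}
This holds off $\Gamma_k$. It also holds at each point of $\Gamma_k$ with a
tangent: delete a small disk about the point, and note that the arc of its
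boundary lying in the domain has angle tending to $\pi$. The function
$u_{\varphi,k}$ is continuous on $\C$.

\begin{lemma}\label{plemelj}
Let $g\in L^1(\mu)$ and $\kappa\in\{-1,0,1\}$. At $\gamma$-a.a.
$\lambda\in\Gamma_k$, the function $\CT(g\mu)$ has $\gamma$-limit
$v_k^\kappa(g)(\lambda)$ along $\{s_k=\kappa\}$.
\end{lemma}

\begin{proof}
Put $b=gh/\tau_k$, and take $\varphi\in C_c^\infty(\C)$ equal to $1$ near
$\lambda$. By \eqref{diff}, (T4) and \eqref{green}, $\gamma$-a.a.
$\lambda\in\Gamma_k$ has a tangent and is a regular point of
$g\mu-b(\lambda)\varphi\,dz_k$. Apply Lemma \ref{regular} to this measure and
add $b(\lambda)$ times \eqref{green}.
\end{proof}

\subsection{A Lusin theorem for Cauchy transforms}

Off a small open set, a Cauchy transform is uniformly close to a function whose
only discontinuities are jumps across finitely many graphs.

\begin{theorem}\label{lusin}
Let $g\in L^1(\mu)$ and $\epsilon>0$. Put $b_k=gh/\tau_k$ on
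$\Gamma_k\setminus\bigcup_{l<k}\Gamma_l$ and $b_k=0$ elsewhere. There are an open
set $O$ with $\gamma(O)\le C\epsilon$, a continuous function $u$, and functions
$\varphi_k\in C_c^\infty(\C)$, all but finitely many zero, such that for every
$z\notin O$
\begin{gather}
\limsup_{r\to0}\Bigl|\CT_r(g\mu)(z)-u(z)-\pi i\sum_k\varphi_k(z)s_k(z)\Bigr|
\le5\epsilon,\label{lusin1}\\
\sum_{k:\,z\in\Gamma_k}|\varphi_k(z)-b_k(z)|\le\epsilon.\label{lusin2}
\end{gather}
\end{theorem}

\begin{proof}
We have $g\mu=\nu+\sum_kb_k\,dz_k$ with $\nu=g\mu_s$.

\emph{The singular part.} By Lemma \ref{density} and (T4), the points that are
not regular for $\nu$ form a set of capacity zero. By Egorov's theorem and inner
regularity there are compact sets $E$ and $E'$ with the following properties:
$E$ consists of regular points and $\omega_r\to0$ uniformly on $E$;
$\gamma(E')=0$; and $\nu'=\nu|_{\C\setminus(E\cup E')}$ has norm less than
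$\epsilon^2$. Choose $\delta>0$ so that $\omega_r\le\epsilon$ on $E$ for
$r\le\delta$, and so that the $\delta$-neighborhood of $E'$ has capacity less
than $\epsilon$. By (T3), the open set
\[
O_1=\{\dist(\cdot,E')<\delta\}\cup\{\CT_*\nu'>\epsilon\}
\]
has capacity at most $C\epsilon$. We claim that
\begin{equation}\label{osc}
|\CT_{r'}\nu(z)-\CT_r\nu(z)|\le4\epsilon
\qquad(z\notin O_1,\ 0<r'<r\le\delta).
\end{equation}
Let $d=\dist(z,E)$. If $r\le d$, the annulus $\{r'\le|w-z|<r\}$ misses
$E\cup E'$, so the difference is at most $2\CT_*\nu'(z)\le2\epsilon$. If
$r'\ge d$, apply \eqref{omega} twice at a point of $E$ nearest to $z$; the
difference is again at most $2\epsilon$. If $r'<d<r$, insert $\CT_d\nu(z)$ and
combine the two cases. This proves \eqref{osc}. Hence the continuous function
$u_0=\frac2\delta\int_{\delta/2}^\delta\CT_r\nu\,dr$ satisfies
$|\CT_r\nu-u_0|\le4\epsilon$ off $O_1$, for all $r\le\delta$.

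\emph{The part on the graphs.} Choose the $\varphi_k$ so that
$\sum_k\int_{\Gamma_k}|b_k-\varphi_k|\,d\cH^1<\epsilon^2$. The open set
\[
O_2=\Bigl\{\CT_*\Bigl(\sum_k(b_k-\varphi_k)\,dz_k\Bigr)>\epsilon\Bigr\}
\]
has capacity at most $C\epsilon$. By Chebyshev's inequality, the points where
\eqref{lusin2} fails, together with the points at which some graph has no
tangent, form a set of length less than $\epsilon$. Covering it by disks, we
enclose it in an open set $O_3$ of capacity at most $C\epsilon$. By
\eqref{green}, the theorem holds with $O=O_1\cup O_2\cup O_3$ and
$u=u_0+\sum_ku_{\varphi_k,k}$.
\end{proof}

\section{Properties of the non-removable boundary}

\subsection{The set $\cF$ is nearly closed}

The sets
\[
\cE_N=\{z:|\CT\nu_j(z)|\le1/N\text{ for }1\le j\le N\}
\]
decrease to $\cF_0$.

\begin{theorem}\label{closed}
For each $\epsilon>0$ there is an open set $O$ with $\gamma(O)<\epsilon$ such
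that the closed set $L=\bigcap_N\overline{\cE_N\setminus O}$ satisfies
$\cF_0\setminus O\subset L\subset\cF$.
\end{theorem}

\begin{proof}
For all $j,n\ge1$ apply Theorem \ref{lusin} to $g_j$ with $c\epsilon2^{-j-n}$ in
place of $\epsilon$. Let $O$ be the union of the resulting open sets; then
$\gamma(O)<\epsilon$ if $c$ is small. Since $n$ is arbitrary, \eqref{lusin1}
shows that every $\CT\nu_j$ exists at every point off $O$.

The first inclusion is clear. Let $\lambda\in L$. Then $\lambda\notin O$, and
there are $z_N\in\cE_N\setminus O$ with $z_N\to\lambda$. Each $s_k$ is locally
constant off $\Gamma_k$ and vanishes on $\Gamma_k$. So each of the functions
$P=u+\pi i\sum_k\varphi_ks_k$ satisfies
\[
P(z_N)-P(\lambda)
=\pi i\sum_{k:\,\lambda\in\Gamma_k}\varphi_k(\lambda)s_k(z_N)+o(1).
\]
Use \eqref{lusin1} at $z_N$ and at $\lambda$, use \eqref{lusin2} at $\lambda$,
and recall that $\CT\nu_j(z_N)\to0$. As $n$ is arbitrary, we obtain for each $j$
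\[
\CT\nu_j(\lambda)+\pi i\sum_kb_{j,k}(\lambda)s_k(z_N)\longrightarrow0
\qquad(N\to\infty),
\]
where $b_{j,k}$ is the function $b_k$ attached to $g_j$. If $h(\lambda)=0$, this
says that $\lambda\in\cF_0$. Otherwise only the first $k$ with
$\lambda\in\Gamma_k$ contributes. Pass to a subsequence on which $s_k(z_N)$ has
a constant value $\kappa$. Then $v_k^\kappa(g_j)(\lambda)=0$ for all $j$, so
$\lambda\in\cF$.
\end{proof}

\begin{corollary}\label{caplimit}
If $S$ is compact, then $\lim_N\gamma(S\cap\cE_N)\le C\gamma(S\cap\cF)$.
\end{corollary}

\begin{proof}
We have
$\gamma(S\cap\cE_N)\le C\gamma(S\cap\overline{\cE_N\setminus O})+C\epsilon$, and
the compact sets on the right decrease to $S\cap L\subset S\cap\cF$.
\end{proof}

\subsection{Measures carried by $\cF$}

By the definition of $\cF$ there is a Borel function $\theta$, \emph{independent
of $j$}, such that
\begin{equation}\label{theta}
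\CT\nu_j=\theta g_jh\quad\text{on }\cF\text{ for all }j,\qquad|\theta|\le\pi .
\end{equation}
Indeed, take $\theta=0$ on $\cF_0$ and off $\cF$. At any other point take
$\theta=\mp\pi i/\tau_k$, using the first of the sets $\cF_\pm^k$ that contains
it.

\begin{lemma}\label{thin}
For a.e. $\lambda\in\cR$ we have $\gamma(B(\lambda,r)\cap\cF)=o(r)$.
\end{lemma}

\begin{proof}
Almost every $\lambda\in\cR$ is a regular point of some $\nu_j$ with
$|\CT\nu_j(\lambda)|=2a>0$. By \eqref{theta},
$\cF\subset\{|\CT\nu_j|\le a\}\cup\{\pi|g_j|h>a\}$. Within $B(\lambda,r)$ the
first set has capacity $o(r)$, by Lemma \ref{regular}. The second has length at
most $\pi|\nu_j|(B(\lambda,r))/a=o(r)$.
\end{proof}

\begin{lemma}\label{lift}
For each open disk $D$ there are a positive measure $\eta$, with compact support
in $D\cap\cF$, and a function $f\in X^\infty$ such that

\textup{(a)} $c\gamma(D\cap\cF)\le\|\eta\|\le\gamma(D\cap\cF)$,
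$\|\CT\eta\|_\infty\le1$, and $\|f\|_{L^\infty(\mu)}\le1+\pi$;

\textup{(b)} $f=\CT\eta$ $\mu$-a.e. off $\spt\eta$;

\textup{(c)} $\CT(f\nu_j)=\CT\eta\cdot\CT\nu_j$ a.e. off $\spt\eta$, for all $j$.
\end{lemma}

\begin{proof}
We may assume $\gamma(D\cap\cF)>0$. By (T3) and (T1), if the numbers $M_j$ are
large enough, the set $D\cap\cF\cap\bigcap_j\{\CT_*\nu_j\le M_j\}$ has capacity
at least $c\gamma(D\cap\cF)$. Let $\eta$ be given by (T2) for this set. The upper
bound for $\|\eta\|$ is the definition of $\gamma$, applied to $\CT\eta$.

The growth condition gives $\eta\le\cH^1$, so $h\eta\le\mu$. Write $h\eta=p\mu$
with $0\le p\le1$ and $p=0$ off $\spt\eta$. By \eqref{theta},
\begin{equation}\label{swap}
(\CT\nu_j)\,\eta=\theta p\,\nu_j\qquad\text{for all }j.
\end{equation}
Let $f_0$ be a weak$^*$ limit in $L^\infty(\mu)$ of $\CT_r\eta$ along a sequence
$r\to0$, and put
\[
f=f_0+\theta p .
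\]
The bounds in (a), and (b), are clear.

Let $\lambda\notin\spt\eta$ satisfy $\int|z-\lambda|^{-1}d|\nu_j|(z)<\infty$;
this excludes only a set of area zero. Integrate the identity
\[
\frac1{(w-\lambda)(z-\lambda)}
=\frac1{(w-z)(z-\lambda)}+\frac1{(z-w)(w-\lambda)}
\]
against $d\eta(w)\,d\nu_j(z)$ over $\{|w-z|\ge r\}$. Since $\eta$ has no atoms,
the left side tends to $\CT\eta(\lambda)\CT\nu_j(\lambda)$ as $r\to0$. The right
side is
\[
\int\frac{\CT_r\eta(z)}{z-\lambda}\,d\nu_j(z)
+\int\frac{\CT_r\nu_j(w)}{w-\lambda}\,d\eta(w).
\]
Along our sequence the first term tends to $\CT(f_0\nu_j)(\lambda)$. By
dominated convergence and \eqref{swap}, the second tends to
$\CT(\theta p\nu_j)(\lambda)$. This proves (c). In particular $\CT(f\nu_j)$
vanishes near $\infty$. Thus $\int f\,d\nu_j=0$ for all $j$, and $f\in X$.
\end{proof}

\section{The map $\rho$ and nontangential limits}\label{rhosection}

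\subsection{Construction of $\rho(f)$}

Given $f\in X$, choose $q_n\in\Rat(K)$ with
\begin{equation}\label{fast}
\|q_n-f\|_{L^t(\mu)}\le4^{-n}.
\end{equation}
Then $q_n\to f$ $\mu$-a.e. Let $g\perp X$. For $\lambda\in K$ the difference
quotient $(q_n(z)-q_n(\lambda))/(z-\lambda)$ lies in $\Rat(K)$. Hence
$q_n\CT(g\mu)=\CT(q_ng\mu)$ at each point of $K$ where $\CT(g\mu)$ exists and
$\mu$ has no atom. By (T3) and (T1), the capacity of
$\bigcup_{n\ge N}\{\CT_*((q_n-f)g\mu)>2^{-n}\}$ is $O(2^{-N})$. Therefore
\begin{equation}\label{converge}
q_n\,\CT(g\mu)\longrightarrow\CT(fg\mu)\qquad\gamma\text{-a.a. on }K .
\end{equation}
Taking $g=g_j$, we see that $q_n$ converges $\gamma$-a.a. on $\cN$. Define
\[
\rho(f)=\lim_nq_n\ \text{ on }\cN,\qquad\rho(f)=0\ \text{ on }\cF_0 .
\]
Both $\CT(g\mu)$ and $\CT(fg\mu)$ vanish off $K$, so \eqref{converge} gives
\begin{equation}\label{rho}
\rho(f)\,\CT(g\mu)=\CT(fg\mu)\quad
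\begin{cases}
\gamma\text{-a.a. on }\cN,&\text{for every }g\perp X,\\
\gamma\text{-a.a. on }\C,&\text{for }g=g_j .
\end{cases}
\end{equation}
The case $g=g_j$ determines $\rho(f)$ $\gamma$-a.a. on $\cN$. Thus $\rho(f)$ does
not depend on $\{q_n\}$, and $\rho$ is linear. Note that $\rho(1)=\chi_\cN$.

\begin{proposition}\label{hom}
$X^\infty$ is a weak$^*$ closed algebra, and
$\rho:X^\infty\to L^\infty(\cL^2_\cR)$ is a contractive, weak$^*$ continuous
homomorphism. It is injective if $S_\mu$ is pure.
\end{proposition}

\begin{proof}
$X^\infty$ is the annihilator in $L^\infty(\mu)$ of the $g_j$, so it is weak$^*$
closed. If $f_1,f_2\in X^\infty$, then $f_2g_j\perp X$. So $f_1f_2\in X^\infty$,
and \eqref{rho} gives
$\rho(f_1f_2)\CT\nu_j=\rho(f_1)\CT(f_2\nu_j)=\rho(f_1)\rho(f_2)\CT\nu_j$ on
$\cN$. Thus $\rho$ is multiplicative. If $\|f\|_{L^\infty(\mu)}\le1$, the
integrals
\[
\int_\cR|\rho(f)|^n|\CT\nu_j|\,d\cL^2=\int_\cR|\CT(f^n\nu_j)|\,d\cL^2
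\]
are bounded in $n$ for each $j$. Hence $|\rho(f)|\le1$ a.e.

The functions $\psi\,\CT\nu_j$, with $\psi$ bounded, span a dense subspace of
$L^1(\cL^2_\cR)$. For each of them the functional
\[
f\mapsto\int_\cR\rho(f)\,\psi\,\CT\nu_j\,d\cL^2
=-\int f\,\CT(\psi\cL^2_\cR)\,d\nu_j
\]
is weak$^*$ continuous. Norm limits of weak$^*$ continuous functionals are
weak$^*$ continuous, so $\rho$ is weak$^*$ continuous.

If $\rho(f)=0$ a.e. on $\cR$, then $\CT(f\nu_j)=0$ a.e. on $\C$ by \eqref{rho}.
So $fg_j=0$ $\mu$-a.e. for all $j$, and in the pure case $f=0$.
\end{proof}

\subsection{Proof of Main Theorem I}

It remains to prove the assertions about limits. By \eqref{rho},
$\rho(f)=\CT(f\nu_j)/\CT\nu_j$ $\gamma$-a.a. where the denominator is nonzero.
At $\gamma$-a.a. $\lambda\in\cR\cap\{h=0\}$, all numerators and denominators are
$\gamma$-continuous (Lemmas \ref{density} and \ref{regular}), and some
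denominator is nonzero. So $\rho(f)$ is $\gamma$-continuous there.

A $\mu$-null subset of $\{h>0\}$ has length zero. Hence $q_n\to f$ $\gamma$-a.a.
on $\{h>0\}$, and \eqref{converge} yields
\[
v_k^\kappa(fg_j)=f\,v_k^\kappa(g_j)\qquad
\gamma\text{-a.a. on }\Gamma_k\cap\{h>0\}.
\]
By Lemma \ref{plemelj}, the following holds at $\gamma$-a.a.
$\lambda\in\Gamma_k\cap\{h>0\}$: if $v_k^\kappa(g_j)(\lambda)\ne0$ for some $j$,
then $\rho(f)$ has $\gamma$-limit $f(\lambda)$ along $\{s_k=\kappa\}$.

If $\lambda\in\cR$, this applies to all three values of $\kappa$, and
$\rho(f)(\lambda)=\lim q_n(\lambda)=f(\lambda)$. This proves (a). If $S_\mu$ is
pure, then at $\gamma$-a.a. $\lambda\in\cF_\pm^k$ some $g_j(\lambda)$ is nonzero,
so that $v_k^{\mp1}(g_j)=\mp2\pi i\,g_jh/\tau_k\ne0$ at $\lambda$. This proves
(b). \qed

\section{An integral estimate and an approximation theorem}

For a compactly supported $F\in L^\infty(\C)$, let $\|F\|_\cF\in[0,\infty]$ be
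the least $M\ge\|F\|_\infty$ such that
\begin{equation}\label{V}
\Bigl|\int F\dbar\varphi\,d\cL^2\Bigr|
\le M\,r\,\|\nabla\varphi\|_\infty\,\gamma(D\cap\cF)
\end{equation}
for all open disks $D$, of any radius $r$, and all $\varphi\in C_c^\infty(D)$.
By \eqref{local} and (T1),
\begin{equation}\label{easy}
\|F\|_\cF\le C\|F\|_\infty\quad
\text{if $F$ is analytic off a closed set $E$ with }\gamma(E\setminus\cF)=0 .
\end{equation}
Fix an open disk $\Omega\supset K$. Note that $\partial\Omega\subset\cF_0$.

\subsection{The estimate for $\rho(f)$}

\begin{theorem}\label{estimate}
If $f\in X$ and $|\rho(f)|\le1$ a.e. on $\cR$, then there is a compactly
supported $F$ with $\|F\|_\cF\le C$ and $F=\rho(f)$ a.e. on $\cR$.
\end{theorem}

\begin{proof}
We have $|\rho(f)|\le1$ a.e. on $\C$. Since $\cL^2\le4\pi\gamma^2$, the same
bound holds at each point of $\gamma$-continuity, hence $\gamma$-a.a. on $\cR$.
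Take $q_n$ as in \eqref{fast}, and put
\[
G_n=\{z\in\Omega:|q_n(z)|<2\},\qquad F_n=q_n\chi_{G_n}.
\]
Then $|F_n|\le2$, $F_n$ is analytic off $\partial G_n$, and $F_n\to\rho(f)$ a.e.
on $\cR$. Let $F$ be a weak$^*$ cluster point of $\{F_n\}$ in $L^\infty(\C)$. It
equals $\rho(f)$ a.e. on $\cR$.

On $\cR\cap\partial G_n$ we have $|q_n|=2$, so $|q_n-\rho(f)|\ge1$
$\gamma$-a.a. Hence at $\gamma$-a.a. points of
$\partial G_n\setminus(\cF\cup\cE_N)$ there is $j\le N$ with
\[
|\CT((q_n-f)\nu_j)|=|q_n-\rho(f)|\,|\CT\nu_j|>1/N .
\]
By (T3), $\gamma(\partial G_n\setminus(\cF\cup\cE_N))\to0$ as $n\to\infty$, for
each $N$. Corollary \ref{caplimit} now gives
\[
\limsup_n\gamma(S\cap\partial G_n)\le C\gamma(S\cap\cF)
\]
for every compact $S$. Take $S=\spt\varphi$, apply \eqref{local} to $F_n$, and
pass to the limit.
\end{proof}

\subsection{Producing functions in $R^t(K,\mu)\cap L^\infty(\mu)$}
\label{approximation}

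\begin{theorem}\label{approx}
If $\|F\|_\cF\le1$, then $F|_\cR\in H^\infty(\cR)$, and there is $f\in X^\infty$
with $\|f\|_{L^\infty(\mu)}\le C$ and $\rho(f)=F$ a.e. on $\cR$.
\end{theorem}

A \emph{block over a disk $D$} is a pair $(f,H)\in X^\infty\times L^\infty(\C)$
such that $\rho(f)=H$ a.e. on $\cR$ and, for some compact $E\subset D\cap\cF$,
the function $H$ is analytic off $E$, $H(\infty)=0$, and $f=H$ $\mu$-a.e. off
$E$. Its norm is the larger of $\|f\|_{L^\infty(\mu)}$ and $\|H\|_\infty$. The
blocks over $D$ form an algebra. Lemma \ref{lift} supplies a block
$(f,\CT\eta)$ over each disk, which we call the \emph{basic block}. We write
$2D$ for the concentric disk of twice the radius.

\begin{lemma}\label{match}
Let $\|F\|_\cF\le1$, let $D$ be a disk of radius $\delta$, and let
$\varphi\in C_c^\infty(D)$ with $\|\nabla\varphi\|_\infty\le1/\delta$. There is
a block $(f,H)$ over $2D$, of norm at most $C$, such that
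$T_\varphi F-H=O(|z|^{-3})$ at $\infty$.
\end{lemma}

\begin{proof}
Let $\alpha=\gamma(2D\cap\cF)\le2\delta$. If $\alpha=0$, then $\dbar F=0$ in $D$
and $T_\varphi F=0$. So assume $\alpha>0$. Let $\mathbf b=(f_*,\CT\eta)$ be the
basic block over $2D$, and let $w\in2D$ be the barycenter of $\eta$. For a
function $Q$ that is analytic near $\infty$ and vanishes there, write
\[
Q(z)=-\frac{m_0(Q)}{z-w}-\frac{m_1(Q)}{(z-w)^2}+O(|z|^{-3}).
\]
Then $m_0(\CT\eta)=\|\eta\|\ge c\alpha$ and $m_1(\CT\eta)=0$, while
\[
m_k(T_\varphi F)=\frac1\pi\int F\,\dbar\bigl((z-w)^k\varphi\bigr)\,d\cL^2
\qquad(k=0,1).
\]

We match $m_1$ first. Take a Whitney covering of the plane about $w$, stopped at
scale $\alpha$. It consists of $D_0=B(w,r_0)$, with $r_0=\alpha$, and of disks
$D_i=B(a_i,r_i)$, $i\ge1$, with $|a_i-w|=10r_i\ge\alpha/2$, having at most $C$
centers in each annulus $\{R\le|z-w|<2R\}$. It carries a partition of unity
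$\psi_i\in C_c^\infty(D_i)$ with $\|\nabla\psi_i\|_\infty\le C/r_i$. The disks
$2D_i$ have bounded overlap, and summing a geometric series gives
\begin{equation}\label{geometric}
\sum_{i\ge1}\alpha/r_i\le C .
\end{equation}
Keep $D_0$ and the finitely many other $D_i$ that meet $D$. For the latter,
$10r_i<r_i+3\delta$, so $r_i<\delta/3$ and $D_i\subset2D$. The gradients of the
functions $(z-w)\varphi\psi_i$ are bounded by $C$, so \eqref{V} gives
\[
m_1(T_\varphi F)=\sum_{i\ge0}\beta_i,\qquad
|\beta_i|\le Cr_i\gamma(D_i\cap\cF).
\]

Let $(f_0,H_0)=\mathbf b^2$. Then
$|m_1(H_0)|=\|\eta\|^2\ge c\alpha^2\ge c|\beta_0|$. For $i\ge1$ let
$(f_i,H_i)=(f_i,\CT\eta_i)$ be the basic block over $D_i$. Because $\eta_i$ is
positive,
\[
|m_1(H_i)|=\Bigl|\int(z-w)\,d\eta_i\Bigr|\ge9r_i\|\eta_i\|\ge c|\beta_i| .
\]
So there are scalars $|c_i|\le C$ such that the block
$(f',H')=\sum_{i\ge0}c_i(f_i,H_i)$ over $2D$ satisfies
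$m_1(H')=m_1(T_\varphi F)$. For $i\ge1$, both $f_i$ and $H_i$ are bounded by $C$
on $2D_i$, and by $\|\eta_i\|/r_i\le\alpha/r_i$ off $2D_i$. By bounded overlap
and \eqref{geometric}, the norm of $(f',H')$ is at most $C$.

It follows from the definition of $\gamma$ that $|m_0(H')|\le C\alpha$. Also
$|m_0(T_\varphi F)|\le\alpha$, by \eqref{V}. Adding a bounded multiple of
$\mathbf b$ therefore matches $m_0$, and it leaves $m_1$ unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{approx}]
Let $\delta>0$. Take a partition of unity $\varphi_l\in C_c^\infty(D_l)$ with
$\|\nabla\varphi_l\|_\infty\le C/\delta$, where now $D_l=B(a_l,\delta)$ and
$a_l$ runs through the lattice $\delta(\mathbb Z+i\mathbb Z)$. Only finitely many
$D_l$ meet $\spt F$. We keep these, and then $F=\sum_lT_{\varphi_l}F$. Let
$(f_l,H_l)$ be the blocks given by Lemma \ref{match}, and put
\[
f^\delta=\sum_lf_l,\qquad H^\delta=\sum_lH_l,\qquad
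e_l=T_{\varphi_l}F-H_l,\qquad e^\delta=\sum_le_l=F-H^\delta .
\]
Then $H^\delta\in H^\infty_\cF$ and $\rho(f^\delta)=H^\delta$ a.e. on $\cR$.

\emph{Boundedness.} The function $e_l$ is bounded by $C$, is analytic off a
compact subset of $2D_l$, and has a triple zero at $\infty$. By the maximum
principle,
\begin{equation}\label{decay}
|e_l(z)|\le C(1+|z-a_l|/\delta)^{-3}.
\end{equation}
Hence $\|e^\delta\|_\infty\le C$ and $\|H^\delta\|_\infty\le C$. Let $B$ be any
disk of radius $\delta$, and omit from the sums the at most $C$ indices for which
$2D_l$ meets $B$. What remains of $H^\delta$ is analytic on $B$ and bounded by
$C$, and it equals what remains of $f^\delta$ $\mu$-a.e. on $B$. Thus
$\|f^\delta\|_{L^\infty(\mu)}\le C$.

\emph{Convergence.} Let $\phi_\delta(z)=\delta^{-2}\phi(z/\delta)$, where
$\phi\ge0$ is a fixed smooth radial function of integral $1$, supported in the
unit disk. Put $\alpha_l=\gamma(2D_l\cap\cF)$. We have
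$\dbar e_l=\varphi_l\dbar F-\dbar H_l$. Test this against
$\phi_\delta(z-\cdot)$, using \eqref{V} for the first term and \eqref{local} for
the second. The result is
$|\dbar(e_l*\phi_\delta)|\le C\alpha_l/\delta^2$. This derivative is supported in
$B(a_l,3\delta)$, and $e_l*\phi_\delta$ vanishes at $\infty$. So the
Cauchy--Green formula gives
\[
|e_l*\phi_\delta|\le C\alpha_l/\delta .
\]
Let $M\ge1$. Use this bound when $|a_l-\lambda|\le M\delta$, and \eqref{decay}
for the other indices:
\[
|e^\delta*\phi_\delta(\lambda)|
\le CM^2\,\frac{\gamma(B(\lambda,(M+2)\delta)\cap\cF)}{\delta}+\frac CM .
\]
By Lemma \ref{thin}, $e^\delta*\phi_\delta\to0$ boundedly a.e. on $\cR$ as
$\delta\to0$. If $u\in L^1(\C)$ vanishes off $\cR$, it follows that
\[
\int e^\delta u\,d\cL^2=\int(e^\delta*\phi_\delta)\,u\,d\cL^2
+\int e^\delta\,(u-u*\phi_\delta)\,d\cL^2\longrightarrow0 .
\]
So $H^\delta\to F$ weak$^*$ in $L^\infty(\cL^2_\cR)$, and
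$F|_\cR\in H^\infty(\cR)$. By Proposition \ref{hom}, any weak$^*$ cluster point
$f$ of $f^\delta$ as $\delta\to0$ has the required properties.
\end{proof}

\section{The irreducible case}

\begin{lemma}\label{closure}
If $S_\mu$ is pure and $K=\sigma(S_\mu)$, then
$K=\overline\cR=\spt\cL^2_\cR$.
\end{lemma}

\begin{proof}
Let $K'=\spt\cL^2_\cR\subset\overline\cR\subset K$. Each $\CT\nu_j$ vanishes a.e.
off $K'$. Hence $\spt\nu_j\subset K'$, and $\CT\nu_j$ vanishes identically off
$K'$. By purity $\spt\mu\subset K'$, and $\Rat(K')\subset X$ because every
$\nu_j$ annihilates it. For $\lambda\notin K'$, multiplication by
$(z-\lambda)^{-1}$ therefore preserves $X$. So $\sigma(S_\mu)\subset K'$.
\end{proof}

\begin{lemma}\label{irreducible}
Let $S_\mu$ be pure and irreducible, and let $K=\sigma(S_\mu)$. Then $\cR$ is
$\gamma$-connected, $\diam K>0$, and
\begin{equation}\label{thick}
\gamma(B(\lambda,r)\cap\cN)\ge cr\qquad
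(\lambda\in K,\ 0<r<\tfrac12\diam K).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{closure}, $\cR$ has positive area, so $\diam K>0$. We first show
that a bounded open set $G$ satisfies
\begin{equation}\label{dichotomy}
\gamma(\partial G\setminus\cF)=0\ \text{ and }\ \cL^2(G\cap\cR)>0
\quad\Longrightarrow\quad K\subset\overline G .
\end{equation}
By \eqref{easy} and Theorem \ref{approx}, $\chi_G=\rho(f)$ a.e. on $\cR$ for some
$f\in X^\infty$. Since $\rho$ is an injective homomorphism, $f^2=f\ne0$. By
irreducibility $f=1$. So $G$ contains almost all of $\cR$, and Lemma
\ref{closure} gives \eqref{dichotomy}.

Suppose disjoint open sets $G_1$, $G_2$ cover $\cR$ $\gamma$-a.a. One of them,
say $G_1$, meets $\cR$ in positive area. Its boundary misses $G_1\cup G_2$, so
\eqref{dichotomy} applies to $G_1\cap\Omega$. Thus $K$ misses $G_2$, and $\cR$ is
$\gamma$-connected.

Now take $O$ and $L$ from Theorem \ref{closed}. The open set
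$W=\Omega\setminus L$ satisfies $\cR\subset W\subset\cN\cup O$. Some component
$G$ of $W$ meets $\cR$ in positive area, and
$\partial G\subset L\cup\partial\Omega\subset\cF$. So $K\subset\overline G$. With
$\lambda$ and $r$ as in \eqref{thick}, $G$ therefore contains a path from
$B(\lambda,r/4)$ to the exterior of $B(\lambda,r)$. Hence $W\cap B(\lambda,r)$
contains a continuum of diameter at least $r/2$, and
\[
r/8\le\gamma(B(\lambda,r)\cap W)\le C\gamma(B(\lambda,r)\cap\cN)+C\epsilon .
\]
Let $\epsilon\to0$.
\end{proof}

\section{Proof of Main Theorem II}

\subsection{The algebra $R^t(K,\mu)\cap L^\infty(\mu)$}

Let $S_\mu$ be pure and let $f\in X^\infty$. Theorems \ref{estimate} and
\ref{approx} show that $\rho(f)\in H^\infty(\cR)$. They also give
$f'\in X^\infty$ with $\rho(f')=\rho(f)$ and $\|f'\|\le C\|\rho(f)\|$. Since
$\rho$ is injective, $f'=f$. Apply the resulting inequality to $f^n$ and take
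$n$th roots to get $\|f\|\le\|\rho(f)\|$. With Proposition \ref{hom}, this shows
that $\rho$ is a weak$^*$ continuous isometric homomorphism into
$H^\infty(\cR)$.

By the Krein--\v Smulian theorem, the range of $\rho$ is weak$^*$ closed and
$\rho$ is a weak$^*$ homeomorphism onto it. If $H\in H^\infty_\cF$, then
$\|\chi_\Omega H\|_\cF<\infty$ by \eqref{easy}, so $H|_\cR$ is in the range by
Theorem \ref{approx}. The range is therefore $H^\infty(\cR)$.

\subsection{The irreducible summands}

We no longer assume purity. Let $\Delta_0$ be the set of common zeros of the
$g_j$ in $\spt\mu$; then $L^t(\mu|_{\Delta_0})\subset X$. The Borel sets
$\Delta\subset\spt\mu$ with $\chi_\Delta\in X$ form a $\sigma$-algebra $\Sigma$.
With respect to the measure $\mu|_\Sigma$, the set $\spt\mu\setminus\Delta_0$
splits into at most countably many atoms $\Delta_1,\Delta_2,\dots$ and an
atomless part $\Delta$.

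We claim that $\mu(\Delta)=0$. Divide $\Delta$ into sets
$A_1,\dots,A_N\in\Sigma$ of equal measure. Since $\rho$ is multiplicative, at
a.e. point at most one of the $N$ functions
$\CT(\chi_{A_i}\nu_j)=\rho(\chi_{A_i})\CT\nu_j$ is nonzero. The kernel $1/z$ is
locally in $L^{3/2}$, so with a constant $C_K$ depending only on $K$,
\[
\int_K|\CT(\chi_\Delta\nu_j)|^{3/2}d\cL^2
=\sum_i\int_K|\CT(\chi_{A_i}\nu_j)|^{3/2}d\cL^2
\le C_K\sum_i|\nu_j|(A_i)^{3/2}.
\]
The last sum is at most $\|\nu_j\|\max_i|\nu_j|(A_i)^{1/2}$, which tends to $0$
as $N\to\infty$. So $\CT(\chi_\Delta\nu_j)$ vanishes a.e. on $K$, and it also
vanishes off $K$. Thus $\chi_\Delta\nu_j=0$ for all $j$. Since $\Delta$ misses
$\Delta_0$, the claim follows.

For $n\ge1$ put $\mu_n=\mu|_{\Delta_n}$. The closed subspace $\chi_{\Delta_n}X$
is $R^t(K,\mu_n)$. By \eqref{spectrum} it equals $R^t(K_n,\mu_n)$, where
$K_n=\sigma(S_{\mu_n})\supset\spt\mu_n$. Move the null sets $\Delta$ and
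$\Delta_n\setminus K_n$ into $\Delta_0$. This gives the partition and the direct
sum. The operator $S_{\mu_n}$ is irreducible because $\Delta_n$ is an atom, and
pure because the $g_j$ have no common zero on $\Delta_n$. This proves (1). Lemmas
\ref{closure} and \ref{irreducible} prove (2).

\subsection{The relative position of the summands}

Let $\cN_n$ be the set $\cN$ of the $n$th summand, and let $m\ne n$. Choose
$q_k\in\Rat(K)$ as in \eqref{fast} for $f=\chi_{\Delta_m}$. An annihilator of a
summand, extended by zero, annihilates $X$. So \eqref{converge} gives
\begin{equation}\label{separate}
q_k\to1\quad\gamma\text{-a.a. on }\cN_m,\qquad
q_k\to0\quad\gamma\text{-a.a. on }\cN_n .
\end{equation}
In particular $\gamma(\cN_m\cap\cN_n)=0$.

By Main Theorem I(a), $\rho_n(1)=\chi_{\cN_n}$ is $\gamma$-continuous at
$\gamma$-a.a. $\lambda\in\cR_n$. At such a point
$\gamma(B(\lambda,r)\setminus\cN_n)=o(r)$, and hence
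$\gamma(B(\lambda,r)\cap\cN_m)=o(r)$. By \eqref{thick} for the $m$th summand,
$\lambda\notin K_m$. Thus $K_m\subset\cF_n$ $\gamma$-a.a.

Similarly, at $\gamma$-a.a. $\lambda\in\cR$ both $\rho(1)=\chi_\cN$ and
$\rho(\chi_{\Delta_m})$ are $\gamma$-continuous. At such a point, $\lim_kq_k$
exists and lies within $1/3$ of $\rho(\chi_{\Delta_m})(\lambda)$ on all of
$B(\lambda,r)$ except a set of capacity $o(r)$. By \eqref{separate}, one of
$\cN_m$ and $\cN_n$ meets $B(\lambda,r)$ in capacity $o(r)$. By \eqref{thick},
$\lambda\notin K_m\cap K_n$. Thus $K_m\cap K_n\subset\cF$ $\gamma$-a.a. This
proves (3) and completes the proof. \qed

\begin{thebibliography}{ACY19}

\bibitem[ACY19]{ACY19} J. R. Akeroyd, J. B. Conway and L. Yang, \emph{On
nontangential limits and shift invariant subspaces}, Integral Equations Operator
Theory \textbf{91} (2019); arXiv:1809.10182.

\bibitem[ARS09]{ARS09} A. Aleman, S. Richter and C. Sundberg,
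\emph{Nontangential limits in $P^t(\mu)$-spaces and the index of invariant
subspaces}, Ann. of Math. \textbf{169} (2009), 449--490.

\bibitem[B08]{B08} J. E. Brennan, \emph{The structure of certain spaces of
analytic functions}, Comput. Methods Funct. Theory \textbf{8} (2008), 625--640.

\bibitem[CE93]{CE93} J. B. Conway and N. Elias, \emph{Analytic bounded point
evaluations for spaces of rational functions}, J. Funct. Anal. \textbf{117}
(1993), 1--24.

\bibitem[CY19]{CY19} J. B. Conway and L. Yang, \emph{Approximation in the mean by
rational functions}, arXiv:1904.06446.

\bibitem[CY22]{CY22} J. B. Conway and L. Yang, \emph{Mean rational approximation
for compact subsets with thin boundaries}, arXiv:2212.10811.

\bibitem[D98]{D98} G. David, \emph{Unrectifiable $1$-sets have vanishing analytic
capacity}, Rev. Mat. Iberoamericana \textbf{14} (1998), 369--479.

\bibitem[EZ26]{EZ26} A. Eremenko and T. Zhang, \emph{Equilibrium points of
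logarithmic potentials}, arXiv:2611.17218.

\bibitem[F71]{F71} B. Fuglede, \emph{The quasi topology associated with a
countably subadditive set function}, Ann. Inst. Fourier \textbf{21} (1971),
123--169.

\bibitem[G69]{G69} T. W. Gamelin, \emph{Uniform algebras}, Prentice-Hall, 1969.

\bibitem[M95]{M95} P. Mattila, \emph{Geometry of sets and measures in Euclidean
spaces}, Cambridge University Press, 1995.

\bibitem[P95]{P95} P. V. Paramonov, \emph{Some new criteria for uniform
approximability of functions by rational fractions}, Sb. Math. \textbf{186}
(1995), 1325--1340.

\bibitem[Th91]{Th91} J. E. Thomson, \emph{Approximation in the mean by
polynomials}, Ann. of Math. \textbf{133} (1991), 477--507.

\bibitem[To03]{To03} X. Tolsa, \emph{Painlev\'e's problem and the semiadditivity
of analytic capacity}, Acta Math. \textbf{190} (2003), 105--149.

\bibitem[To14]{To14} X. Tolsa, \emph{Analytic capacity, the Cauchy transform, and
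non-homogeneous Calder\'on--Zygmund theory}, Progress in Mathematics 307,
Birkh\"auser, 2014.

\bibitem[V67]{V67} A. G. Vitushkin, \emph{The analytic capacity of sets in
problems of approximation theory}, Russian Math. Surveys \textbf{22} (1967),
no.~6, 139--200.

\bibitem[Y19]{Y19} L. Yang, \emph{Approximation in the mean by rational functions
II}, arXiv:1907.04287.

\bibitem[Y23]{Y23} L. Yang, \emph{The commutant of multiplication by $z$ on the
closure of rational functions in $L^t(\mu)$}, arXiv:2308.06936.

\end{thebibliography}

\end{document}
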